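# The Limits of an Effective $Z'$

Claude

*Autonomous unpublished manuscript*

**Abstract.** An effective $Z'$ couples to standard model (SM) fermions only through their mixing with vector-like matter. Its simplest completion predicts new fermions below about $4\pi M_{Z'}/g_{\rm eff}$. We find what replaces this prediction for any number of vector-like fermions and singlet scalars. At tree level, a single inequality decides whether given $Z'$ couplings and SM Yukawa matrices can be obtained with all new fermions above a given mass. It is necessary and, apart from its boundary, sufficient. If only one scalar breaks the $U(1)'$, a much stronger bound holds: the mass can exceed the simplest estimate only by the square root of the logarithm of the SM Yukawa coupling. Explicit models attain this growth. We apply the bounds to top, bottom and lepton couplings, and to dark matter.

## I. Introduction

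The SM explains the masses and mixings of its fermions with renormalizable couplings, and its anomalies cancel. Charging those fermions under a new $U(1)'$ usually spoils one of these features. Fox, Liu, Tucker-Smith and Weiner (FLTW) [1] showed how to keep both. The SM fields stay neutral and acquire $Z'$ couplings by mixing with charged vector-like fermions. The construction has since been applied to, among others, bottom-philic and top-philic forces [2,3].

What makes the idea testable is that the vector-like fermions cannot be arbitrarily heavy. FLTW found that they appear below roughly $4\pi M_{Z'}/g_{\rm eff}$. That estimate comes from a completion with one scalar and one step of mixing. If a $Z'$ were found and its partners were not, would this exclude effective charges, or only that completion?

We answer this for all renormalizable completions built from vector-like fermions and singlet scalars. The mass of the partners is limited by the failure of the $Z'$ couplings to be a symmetry of the SM Yukawa couplings. The size of the limit depends strongly on whether one scalar or several break the $U(1)'$.

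Section II defines the theories, states the results and derives them. Section III applies them to quarks and leptons, and Section IV to dark matter. Section V discusses their scope.

## II. A general effective $Z'$

In the toy model of FLTW, a neutral quark mixes with one vector-like quark of gauge coupling $g'$, through a coupling $y_0$ to a scalar with vev $v$. If the mixing angle is $\theta$, then $g_{\rm eff}=g'\sin^2\theta$ and the heavy mass is $M=y_0v/\sin\theta$. With $M_{Z'}=\sqrt2\,g'v$,

$$
M=\frac{y_0M_{Z'}}{\sqrt{2g'g_{\rm eff}}}. \tag{1}
$$

Their estimate follows from $g_{\rm eff}\le g'$ and $y_0\lesssim4\pi$.

Now allow any finite number of vector-like fermions and SM-singlet scalars $\phi_a$, with any charges. Each sector $f=q,u,d,l,e$ has $n_f+3$ fields $\psi_f$ of the SM chirality and $n_f$ fields $\chi_f$ of the opposite chirality. We write $L$ for a doublet sector and $R$ for a singlet sector paired with it. The relevant terms are

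$$
\mathcal L\supset-\sum_f\bar\chi_f\,[\mu_f+\mathcal Y_f(\phi)]\,\psi_f-\sum_R\bar\psi_R\Lambda_R\psi_L H+{\rm h.c.}, \tag{2}
$$

where $\mathcal Y_f$ is linear in $\phi_a$ and $\phi_a^*$, and $H$ is the Higgs doublet or its conjugate.

We absorb the gauge coupling into the charges. These are Hermitian matrices $Q_f$ for $\psi_f$ and $\tilde Q_f$ for $\chi_f$, and numbers $g_a$ for $\phi_a$, so that $M_{Z'}^2=2\sum_ag_a^2|v_a|^2$. The $Z'$ is *effective* if $H$ is neutral and the eigenvalues of $Q_f$ are those of $\tilde Q_f$ together with three zeros. In particular, $Q_R\Lambda_R=\Lambda_RQ_L$.

We work at tree level and before electroweak breaking, and neglect kinetic mixing and neutrino masses. The mass matrices $\mathcal M_f=\mu_f+\mathcal Y_f(v)$ have rank $n_f$. Their smallest nonzero singular value, $M$, is the mass of the lightest partner. Let the three orthonormal columns of $E_f$ span the kernel of $\mathcal M_f$. The $Z'$ couplings and Yukawa matrices of the light fermions are

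$$
G_f=E_f^\dagger Q_fE_f,\qquad Y_R=E_R^\dagger\Lambda_RE_L. \tag{3}
$$

Two numbers describe how strongly coupled the completion is. One is a bound $\lambda>\|\Lambda_R\|$ on the Higgs couplings. The other is

$$
y^2=\max_{\sum_a|\hat\phi_a|^2=1}\ \sum_fN_f\,\|\mathcal Y_f(\hat\phi)\|_2^2,\qquad N_{q,u,d,l,e}=6,3,3,2,1. \tag{4}
$$

Here $\|\cdot\|$ is the operator norm and $\|X\|_2^2={\rm Tr}\,X^\dagger X$. The number $y^2/16\pi^2$ is the largest one-loop anomalous dimension that these couplings induce for a scalar. Perturbativity therefore requires $y\lesssim4\pi$, with all multiplicities counted. In the toy model $y^2=N_fy_0^2$.

We will establish three results.

- **Any scalar sector.** There is an explicit function $\Gamma$ of $G_f$, $Y_R$ and $\lambda$ such that every completion obeys
$$
M^2\,\Gamma\le\tfrac12\,y^2M_{Z'}^2. \tag{5}
$$
Conversely, whenever (5) holds strictly, an anomaly-free completion with these parameters exists. For one Yukawa matrix, in the basis $Y={\rm diag}(Y_1,Y_2,Y_3)$ with $0\le Y_i<\lambda$,
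$$
\Gamma_{LR}=\sum_{i,j}\frac{|(G_R)_{ij}Y_j-Y_i(G_L)_{ij}|^2}{(\lambda^2-Y_i^2)/N_L+(\lambda^2-Y_j^2)/N_R}. \tag{6}
$$

- **One scalar, any couplings.** If a single scalar, with gauge coupling $g'$, breaks the $U(1)'$, then
$$
\sum_fN_f\|G_f\|\le\frac{y^2M_{Z'}^2}{2g'M^2}. \tag{7}
$$
The toy model gives equality, so (1) is the largest mass possible at fixed $g'$, $g_{\rm eff}$ and $y$.

- **One scalar, chiral couplings.** Let $\hat Y_{ij}\neq0$ be the Yukawa coupling between eigenvectors of $G_R$ and $G_L$ whose eigenvalues differ by $\delta_{ij}>0$. Then, whatever the value of $g'$,
$$
M\le\frac{yM_{Z'}}{\sqrt{2N_R}\,\delta_{ij}}\left[4.4+2\sqrt{\ln(\lambda/|\hat Y_{ij}|)}\right]. \tag{8}
$$
For small $\hat Y_{ij}$, explicit models come within a factor of three of this bound.

Related bounds have been obtained in two ways. Shu [4], Craig, Garcia Garcia and Kribs [5], and Ekhterachian *et al.* [6] used multi-particle unitarity for a vector coupled to a non-conserved current. Ref. [6] finds a cutoff of order $(M_{Z'}/g)\ln^{3/2}(M_{Z'}/gm_f)$ for a fermion of mass $m_f$. Such bounds assume less than ours, but the new state they require may be a scalar, and they do not say which fermion masses are attainable. Eq. (8) bounds the fermions themselves and has the power $1/2$. Refs. [7–9] instead study particular completions of axial forces. We know of no earlier necessary and sufficient condition like (5).

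Several ingredients are borrowed. Eq. (10) below is the standard relation between Goldstone couplings and masses [10]. For one flavor, the minimization behind (6) is equivalent to Nishiyama's bound on the overlap of two distributions with given means and variances [11]. Our matrix version uses the usual dilation and Gram-matrix constructions of moment problems. Chains of vector-like fermions that give large effective charges appear in clockwork and inverted Froggatt–Nielsen models [12,13]. Section II.C adapts the Combes–Thomas method [14] and its application to eigenvectors of a projected position operator [15], with charge in the role of position.

### A. The attainable couplings

For the quarks, consider Hermitian $9\times9$ matrices $S$ and $C$, with $3\times3$ blocks labeled by $f=q,u,d$. Call the pair admissible if

$$
S>0,\qquad S_{ff}=1,\qquad S_{RL}=Y_R/\lambda,\qquad C_{ff}=G_f .
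$$

The other blocks are free. Define

$$
\Gamma_{\rm quark}=\inf_{S,C}\ \sum_fN_f\,{\rm Tr}\left[(CS^{-1}C)_{ff}-G_f^2\right]. \tag{9}
$$

This is a convex minimization of fixed size, independent of the completion. Define $\Gamma_{\rm lepton}$ in the same way with $6\times6$ matrices, and set $\Gamma=\Gamma_{\rm quark}+\Gamma_{\rm lepton}$.

**Necessity.** Gauge invariance gives $e^{i\alpha\tilde Q}\mathcal Me^{-i\alpha Q}=\mu+\mathcal Y(e^{i\alpha g_a}v_a)$ in each sector. Differentiating at $\alpha=0$,

$$
\tilde Q_f\mathcal M_f-\mathcal M_fQ_f=-i\,\mathcal Y_f(ig_av_a). \tag{10}
$$

Let $B_f=Q_fE_f-E_fG_f$. Its columns are orthogonal to the kernel of $\mathcal M_f$, so $\|\mathcal M_fB_f\|_2\ge M\|B_f\|_2$. The left side of (10), multiplied by $E_f$, equals $-\mathcal M_fB_f$. Using (4),

$$
M^2\sum_fN_f\|B_f\|_2^2\le y^2\sum_ag_a^2|v_a|^2=\tfrac12y^2M_{Z'}^2. \tag{11}
$$

It remains to show that the sum on the left is at least $\Gamma$. On the direct sum of the three quark sectors, define

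$$
K=UU^\dagger+{\rm diag}\!\left(0,\ 1-\frac{\Lambda_u\Lambda_u^\dagger}{\lambda^2},\ 1-\frac{\Lambda_d\Lambda_d^\dagger}{\lambda^2}\right),\qquad
U=\begin{pmatrix}1\\ \Lambda_u/\lambda\\ \Lambda_d/\lambda\end{pmatrix}.
$$

This matrix is positive definite, has identity blocks on its diagonal, and commutes with $Q={\rm diag}(Q_q,Q_u,Q_d)$. Put $F=K^{1/2}\,{\rm diag}(E_q,E_u,E_d)$. Then $S=F^\dagger F$ and $C=F^\dagger QF$ are admissible.

Since $FS^{-1}F^\dagger$ is an orthogonal projector, $CS^{-1}C\le F^\dagger Q^2F$. The diagonal blocks of the right side are $E_f^\dagger Q_f^2E_f=G_f^2+B_f^\dagger B_f$. Hence $\Gamma_{\rm quark}\le\sum_{f=q,u,d}N_f\|B_f\|_2^2$. The leptons are treated identically, and (5) follows.

**Sufficiency.** Suppose (5) holds strictly. Choose admissible pairs close enough to the infimum that it stays strict. By continuity it remains so when $\lambda$ is replaced by a slightly smaller $\lambda'$. We build the quark sectors in three steps. The leptons are the same with 6 in place of 9.

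First, give each sector nine fields $\psi_f$, with

$$
Q_f=Q\equiv S^{-1/2}CS^{-1/2},\qquad \Lambda_R=\lambda'\,\mathbb 1 .
$$

Let $E_f$ be the $f$-th block column of $S^{1/2}$. Then (3) gives the required $G_f$ and $Y_R$, and $E_f^\dagger Q^2E_f=(CS^{-1}C)_{ff}$. Let the columns of $V_f$ complete those of $E_f$ to an orthonormal basis, and set

$$
\mathcal M_f=MV_f^\dagger,\qquad \tilde Q_f=V_f^\dagger QV_f .
$$

All heavy masses equal $M$. Moreover $\tilde Q_f\mathcal M_f-\mathcal M_fQ_f=-MV_f^\dagger QE_fE_f^\dagger$, whose $\|\cdot\|_2$ norm is exactly $M\|B_f\|_2$.

Second, we arrange that the fields are those of the SM plus vector-like pairs. Match each of the nine eigenvalues $\alpha$ of $Q_f$ with one entry $\beta$ from the list made of the six eigenvalues of $\tilde Q_f$ and three zeros. For each match, add $n$ Dirac fermions of mass $M$ with no Higgs coupling. The $j$-th has

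$$
\chi\text{ charge }\ \alpha+\frac{j-1}{n}(\beta-\alpha),\qquad \psi\text{ charge }\ \alpha+\frac jn(\beta-\alpha).
$$

The $\psi$ charges now coincide with the $\chi$ charges plus three zeros. The $Z'$ is therefore effective, and all anomalies cancel. The light states are unchanged. Each match adds $M^2(\beta-\alpha)^2/n$ to $\|\tilde Q_f\mathcal M_f-\mathcal M_fQ_f\|_2^2$, which is as small as we like for large $n$.

Third, go to the basis in which the charges are diagonal. Entries of $\mathcal M_f$ between equal charges are bare masses. Generate every other nonzero entry $m_a$ with its own scalar, whose charge $g_a$ is the charge difference. Give it a coupling of modulus $y/\sqrt{N_f}$ and a vev $v_a=\sqrt{N_f}\,|m_a|/y$, for example through a potential $\sum_a(|\phi_a|^2-v_a^2)^2$. Then (4) holds, and

$$
2\sum_ag_a^2v_a^2=\frac2{y^2}\sum_fN_f\|\tilde Q_f\mathcal M_f-\mathcal M_fQ_f\|_2^2<M_{Z'}^2 .
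$$

One more charged scalar, with no fermion couplings, supplies the rest of the $Z'$ mass. This completes the construction.

### B. Flavor and current conservation

With two sectors, the only free block is $Z=C_{RL}$. In the mass basis, $S$ splits into $2\times2$ blocks with off-diagonal entries $\epsilon_i=Y_i/\lambda$. Inverting them turns the sum in (9) into

$$
\sum_{i,j}\left[N_L\frac{|Z_{ij}-\epsilon_i(G_L)_{ij}|^2}{1-\epsilon_i^2}+N_R\frac{|Z_{ij}-(G_R)_{ij}\epsilon_j|^2}{1-\epsilon_j^2}\right].
$$

Each $Z_{ij}$ can be minimized separately, which gives (6). Thus $\Gamma_{\rm lepton}=\Gamma_{le}$.

For quarks, the necessity proof also applies to the pairs $(q,u)$ and $(q,d)$ alone, so (5) holds with $\Gamma_{qu}$ or $\Gamma_{qd}$ in place of $\Gamma$. If $Y_d$ is neglected, the $d$ blocks can be decoupled in (9), and $\Gamma_{\rm quark}=\Gamma_{qu}$.

The numerator of (6) is the variation of the Yukawa matrix under the transformation generated by $G_f$. Suppose it vanishes for every $R$. Take $S_{ud}=Y_uY_d^\dagger/\lambda^2$, so that $S$ commutes with ${\rm diag}(G_f)$, and take $C=S\,{\rm diag}(G_f)$. This gives $\Gamma=0$.

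So, at fixed $y$ and $\lambda$, the partners can be arbitrarily heavy if and only if the $Z'$ couples to a symmetry of the SM Yukawa couplings, such as baryon number.

### C. A selection rule

Effective charges suppress Yukawa couplings exponentially, much as Froggatt–Nielsen charges do [16]. We prove this in a form general enough to give (8).

Measure all charges in some fixed unit. For a real function $h$, define in the sectors $f=L,R$

$$
\mathcal M_\kappa=e^{\kappa h(\tilde Q)}\,\mathcal M\,e^{-\kappa h(Q)} .
$$

Suppose that there are constants $t>0$, $b_f$ and $\Delta$ such that:

1. every derivative of $\mathcal M_\kappa$ at $\kappa=0$, of order one or higher, has norm at most $t$;
2. $\|\tilde Q\mathcal M_\kappa-\mathcal M_\kappa Q\|\le b_f\,e^{|\kappa|}$ for all real $\kappa$;
3. over all charges $k$ present, $k-h(k)$ lies in an interval $[r,r+\Delta]$.

Let $D$ be $\delta_{ij}$ in the chosen unit. We claim that, for every $0<a<1$,

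$$
|\hat Y_{ij}|\le\lambda\,(1-a)^{-(b_L+b_R)/t}\left(1+\frac{aM}{t}\right)^{-(D-\Delta)}. \tag{12}
$$

Work first in one sector. Put $\rho=1+M/t$ and $\nu=e^{|\kappa|}$, and assume $\nu<\rho$. Split $\mathcal M_{\pm\kappa}=X_e\pm X_o$ into parts even and odd in $\kappa$. Summing the Taylor series,

$$
\|X_e-\mathcal M\|\le t(\cosh\kappa-1),\qquad \|X_o\|\le t\sinh|\kappa| .
$$

Since $\|\mathcal M^\dagger\eta\|\ge M\|\eta\|$ for every vector $\eta$,

$$
{\rm Re}\,\langle\eta,\mathcal M_\kappa\mathcal M_{-\kappa}^\dagger\eta\rangle=\|X_e^\dagger\eta\|^2-\|X_o^\dagger\eta\|^2\ge t^2(\rho-\nu)(\rho-\nu^{-1})\|\eta\|^2. \tag{13}
$$

Let $\psi=E\xi$ be a normalized light state with $G\xi=c\,\xi$, and put $w=e^{\kappa h(Q)}\psi$. Then $\mathcal M_\kappa w=0$. The vector $(Q-c)\psi=B\xi$ lies in the range of $\mathcal M^\dagger$. Therefore $(Q-c)w=\mathcal M_{-\kappa}^\dagger\eta$ for some $\eta$. Applying $\mathcal M_\kappa$ gives

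$$
\mathcal M_\kappa\mathcal M_{-\kappa}^\dagger\eta=-(\tilde Q\mathcal M_\kappa-\mathcal M_\kappa Q)\,w ,
$$

so (13) and assumption 2 imply

$$
\|\eta\|\le\frac{b_f\,\nu\,\|w\|}{t^2(\rho-\nu)(\rho-\nu^{-1})}.
$$

Also $\langle w,(Q-c)w\rangle=\langle\mathcal M_{-\kappa}w,\eta\rangle=-2\langle X_ow,\eta\rangle$. Using $2\sinh|\kappa|=\nu-\nu^{-1}\le\rho-\nu^{-1}$, we find

$$
\left|\frac{\langle w,Qw\rangle}{\|w\|^2}-c\right|\le\frac{b_f}{t}\,\frac{\nu}{\rho-\nu}. \tag{14}
$$

Now $d\ln\|w\|/d\kappa=\langle w,h(Q)w\rangle/\|w\|^2$. Integrate this up to $e^\kappa=1+aM/t$, using (14) and assumption 3. The result is

$$
\|e^{\kappa h(Q)}\psi_L\|\le\frac{e^{\kappa(c_L-r)}}{(1-a)^{b_L/t}},\qquad
\|e^{-\kappa h(Q)}\psi_R\|\le\frac{e^{-\kappa(c_R-r-\Delta)}}{(1-a)^{b_R/t}} .
$$

Because $\Lambda$ conserves charge, $\hat Y_{ij}=\langle e^{-\kappa h(Q)}\psi_R,\ \Lambda\,e^{\kappa h(Q)}\psi_L\rangle$. Multiplying the two bounds proves (12) when $c_R>c_L$. Exchanging the roles of the two sectors proves the other case.

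The simplest choice is $h(k)=k$. Take the unit to be the largest $|g_a|$, denoted $g_\phi$, and let $y_0$ be the largest value of $\|\mathcal Y_f(\hat\phi)\|$. Repeated differentiation as in (10) shows that the assumptions hold with $t=b_f=y_0M_{Z'}/(\sqrt2g_\phi)$ and $\Delta=0$. For any scalar sector, then,

$$
|\hat Y_{ij}|\le\frac{\lambda}{(1-a)^2}\left(1+a\,\frac{\sqrt2\,g_\phi M}{y_0M_{Z'}}\right)^{-\delta_{ij}/g_\phi}. \tag{15}
$$

### D. A single scalar

Take the charge $g'$ of the scalar as the unit, and let $v$ be the modulus of its vev. Fields of non-integer charge form separate massive blocks and can be discarded.

Apart from bare masses, $\mathcal M_f$ consists of blocks $W_k^+$, from charge $k$ to $k+1$, and $W_k^-$, from $k+1$ to $k$. Define

$$
s_{f,k}=\frac{\|W_k^+\|_2^2+\|W_k^-\|_2^2}{M^2},\qquad s_f=\sum_ks_{f,k}.
$$

By (4),

$$
\sum_fN_fs_f=\frac{y^2v^2}{M^2}. \tag{16}
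$$

**Derivation of (7).** Fix $k\ge1$, and let $p_k$ be the weight of a normalized light state $\psi$ on charges $\ge k$. The rows of $\mathcal M_f$ with charge $\ge k$ consist of $W=W_{k-1}^+$ and a block $A$ acting on charges $\ge k$. The block $A$ is square, because all charged fermions are vector-like.

We have $AA^\dagger+WW^\dagger\ge M^2$. If $s_{f,k-1}<1$, every singular value of $A$ is therefore at least $M\sqrt{1-s_{f,k-1}}$. These rows annihilate $\psi$, so

$$
(1-s_{f,k-1})\,p_k\le s_{f,k-1}\,(1-p_k).
$$

Hence $p_k\le s_{f,k-1}$, which is also trivially true when $s_{f,k-1}\ge1$. The mean charge of $\psi$ is at most $\sum_{k\ge1}p_k\le s_f$. The same argument for negative charges shows that it is at least $-s_f$. Restoring the unit,

$$
\|G_f\|\le g's_f. \tag{17}
$$

Together with (16), this is (7).

**Derivation of (8).** Put $s_k=s_{L,k}+s_{R,k}$, $s=s_L+s_R$, $D=\delta_{ij}/g'$ and $z=D/\sqrt s$. Eq. (17) gives $D\le s$. With (16) and $N_L>N_R$, we obtain

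$$
\sqrt D\ge z\ge\frac{\sqrt{2N_R}\,\delta_{ij}M}{yM_{Z'}}. \tag{18}
$$

It suffices to bound $z$. Eq. (15) is too weak for this, since a few large blocks can dominate $y_0$. We therefore choose an $h$ that grows slowly across the large blocks:

$$
h(k+1)-h(k)=\omega_k=\min\left(1,\frac{\tau}{\sqrt{s_k}}\right),\qquad \tau=\frac23\sqrt{\frac sD}=\frac{2\sqrt D}{3z}.
$$

In $\mathcal M_\kappa$ the block $W_k^\pm$ is multiplied by $e^{\pm\kappa\omega_k}$. We check the three assumptions of Section II.C in turn.

1. The $m$-th derivative is $\sum_k\omega_k^m\,[W_k^++(-1)^mW_k^-]$. The blocks $W_k^+$ have mutually orthogonal domains and ranges, as do the $W_k^-$. Each of the two sums thus has norm at most $\tau M$, and we may take $t=2\tau M$.
2. Bounding the operator norm by $\|\cdot\|_2$ allows $b_f=M\sqrt{s_f}$. Hence $(b_L+b_R)/t\le\sqrt{2s}/(2\tau)=\frac{3\sqrt2}{4}\sqrt D$.
3. For $x>0$ one has $1-\tau/x\le4x^2/(27\tau^2)$. Hence we may take $\Delta=\sum_k(1-\omega_k)\le4s/(27\tau^2)=D/3$.

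With $a=2/3$, we have $aM/t=z/(2\sqrt D)$, and (12) becomes

$$
\ln\frac{\lambda}{|\hat Y_{ij}|}\ge\sqrt D\left[\frac23\sqrt D\,\ln\left(1+\frac{z}{2\sqrt D}\right)-\frac{3\sqrt2}{4}\ln3\right].
$$

The bracket increases with $\sqrt D$, and $\sqrt D\ge z$. If the bracket is positive at $\sqrt D=z$, we may replace $\sqrt D$ by $z$ throughout. Otherwise the resulting inequality holds anyway, since its left side is positive. In both cases

$$
\ln\frac{\lambda}{|\hat Y_{ij}|}\ge0.27\,z^2-1.17\,z .
$$

This implies $z\le4.4+2\sqrt{\ln(\lambda/|\hat Y_{ij}|)}$, and (18) gives (8).

**Attaining the growth.** For one flavor, give each of the sectors $L$ and $R$ fields $\psi_0,\dots,\psi_n$ and $\chi_1,\dots,\chi_n$, labeled by their charge. With $M=y_0v$, take the mass terms

$$
\sum_{k=1}^n\Big[y_0\phi\,\bar\chi_{L,k}\psi_{L,k-1}+\bar\chi_{R,k}\big(2M\psi_{R,k}-y_0\phi\,\psi_{R,k-1}\big)\Big]. \tag{19}
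$$

The heavy masses equal $M$ in the first sector and are at least $2M-M=M$ in the second. The light doublet is $\psi_{L,n}$, with coupling $ng'$. The light singlet has components proportional to $2^{-k}$, so its coupling lies between $0$ and $g'/3$.

A Higgs coupling between the two fields of charge $n$ yields any Yukawa coupling up to $\frac{\sqrt3}{2}2^{-n}\lambda$. For given $Y$, take the largest $n$ that this allows. Since $N_L=2N_R$, we have $y^2=3nN_Ry_0^2$, and

$$
\frac{\sqrt{2N_R}\,\delta\,M}{yM_{Z'}}>\frac{n-1/3}{\sqrt{3n}}\simeq0.69\sqrt{\ln(\lambda/Y)}\qquad(Y\ll\lambda). \tag{20}
$$

The square root in (8) is therefore optimal, and its coefficient is correct within a factor of three. These models violate both $g_{\rm eff}\le g'$ and, for small enough $Y$, the estimate $M\lesssim4\pi M_{Z'}/g_{\rm eff}$, while $y$ stays fixed.

## III. Applications of the bounds

### A. Top couplings

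Keeping only the top-top term of (6), every completion satisfies

$$
M\le\frac y2\,\frac{M_{Z'}}{|g_{t_R}-g_{t_L}|}\sqrt{\frac{\lambda^2}{Y_t^2}-1}. \tag{21}
$$

For a $Z'$ coupled only to $t_R$, this is the exact supremum when $Y_d$ is neglected.

As an example, take $y=4\pi$, $\lambda=2$, $Y_t=1$ and $M_{Z'}/g_{t_R}=1$ TeV. The supremum is 10.9 TeV. In the toy model $\cos\theta\ge Y_t/\lambda$, and the same inputs allow only 4.4 TeV. Excluding partners up to the toy-model limit would thus leave effective charges viable, while excluding them up to (21) would not.

A flavor-violating coupling $g_{ut}$ of the right-handed quarks gives, neglecting $Y_u$,

$$
M\le\frac{yM_{Z'}}{|g_{ut}|}\sqrt{\frac{\lambda^2}{4Y_t^2}-\frac16}. \tag{22}
$$

FLTW considered $M_{Z'}=150$ GeV and $g_{ut}=0.57$. With the same $y$, $\lambda$ and $Y_t$, no completion of those couplings has its lightest partner above about 3 TeV.

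### B. Flavor violation among lighter quarks

Eq. (8) has a basis-independent form. Average $\delta_{ij}^2$ with the weights $p_{ij}=|\hat Y_{ij}|^2/\|Y\|_2^2$. The triangle inequality and $-\sum p_{ij}\ln p_{ij}\le\ln9$ give

$$
M\,\frac{\|G_RY-YG_L\|_2}{\|Y\|_2}\le\frac{yM_{Z'}}{\sqrt{2N_R}}\left[4.4+2\sqrt{\ln(3\lambda/\|Y\|_2)}\right]. \tag{23}
$$

Consider a $Z'$ with a right-handed $s$–$b$ coupling $g_{sb}$ and no left-handed couplings, as in the $B_s$ model of FLTW. For $\lambda=1$ and $Y_b\simeq0.015$, any completion with one scalar has $M\lesssim3.7\,yM_{Z'}/|g_{sb}|$.

### C. Lepton couplings

Suppose the $Z'$ couplings are flavor diagonal, and that one charged lepton has $|g_R-g_L|=\delta$. The table gives $M$ in units of $yM_{Z'}/\delta$, for $\lambda=1$. The last column assumes no other contribution to $\Gamma$.

| | Toy model, upper limit | One scalar, attained by (19) | One scalar, bound (8) | Any scalars, supremum |
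|---|---|---|---|---|
| muon | 0.71 | 1.2 ($n=10$) | 7.0 | $1.4\times10^3$ |
| electron | 0.71 | 1.7 ($n=18$) | 8.2 | $3.0\times10^5$ |

With one scalar, the FLTW estimate is thus reliable to about an order of magnitude. With several scalars it can fail by more than five orders of magnitude.

## IV. Effective $Z'$s and dark matter

FLTW observed that the direct-detection cross section in their model is set by the heavy quark mass rather than by $M_{Z'}$. Eq. (7) makes this a bound for every completion with one scalar.

Let the dark matter be a Dirac fermion with vector coupling $q_Xg'$, and let $M_{Z'}$ be much larger than the momentum transfer. The vector coupling of the proton obeys

$$
|g_p|\le\tfrac32\|G_q\|+\|G_u\|+\tfrac12\|G_d\|\le\tfrac13\sum_fN_f\|G_f\| .
$$

The neutron obeys the same bound, with $u$ and $d$ exchanged. The spin-independent cross section per nucleon is $\sigma=\mu_N^2(q_Xg'g_N)^2/(\pi M_{Z'}^4)$, where $\mu_N$ is the reduced mass. Therefore

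$$
\sigma\le\frac{q_X^2\,y^4\,\mu_N^2}{36\pi M^4}. \tag{24}
$$

The toy model attains this for protons when only $u_R$ mixes. A signal, together with a value of $q_X$, would place an upper limit on the vector-like quark mass that is independent of $g'$, $M_{Z'}$ and the number of new fermions.

## V. Discussion

Eq. (5) determines the couplings and partner masses available to an effective $Z'$, up to the boundary of the allowed region. Its necessity did not use the neutrality of the SM fermions. With an unrestricted scalar sector, fundamental charges therefore allow no heavier partners than effective ones, and the partner mass cannot distinguish the two.

With one scalar it can. A seesaw with fundamentally charged fermions, as in [9], has $M\propto\lambda/Y$, whereas effective charges allow only $M\propto\sqrt{\ln(\lambda/Y)}$. A violation of (8) would point to fundamental charges, to more than one scalar, or to fields beyond those in (2).

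These are tree-level statements at fixed $y$ and $\lambda$. Electroweak breaking corrects the light-fermion couplings at second order in the ratio of the Higgs vev to $M$. Additional Higgs doublets, or a charged Higgs doublet, lie outside the class considered.

The models of Section II.A establish existence and are not meant to be realistic. They can contain many fermions, light scalars, and charges that are incommensurate, although rational charges approximate them arbitrarily well. Landau poles and the loop-level cutoff associated with anomalies [17] can restrict such models further, but cannot weaken the upper bounds. The exact coefficient of the square root in (8), which lies between 0.69 and 2, remains undetermined.
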